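\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\St}{\mathsf{t}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\noness}{\mathrm{noness}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Higgs-Coulomb correspondence and moment polyhedra in abelian GLSMs}
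\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Higgs-Coulomb correspondence of Aleshkin and Liu for Calabi-Yau abelian GLSMs. The hemisphere partition function is an integral over a real affine space, and this space is exhausted by translates of one moment polyhedron. The integral over a translate is exactly the Higgs branch series with incomplete gamma functions in place of gamma functions. One elementary estimate justifies the passage to the limit. A variant of the same estimate gives the wall-crossing theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Gauged linear sigma models (GLSMs) go back to Witten \cite{Wi}. In an abelian GLSM a torus $G\cong(\bC^*)^\kappa$ acts on $V=\bC^N$ with weights $\D_1,\ldots,\D_N$, and the model is Calabi-Yau if these weights add up to zero. The stability parameter $\zeta$ ranges over a real vector space which the secondary fan divides into chambers, or phases. Each phase has its own toric quotient. The standard example has weights $(1,1,1,1,1,-5)$. Its two quotients $K_{\mathbb{P}^4}$ and $[\bC^5/\mu_5]$ underlie the quintic threefold and its Landau-Ginzburg model.

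\smallskip

A character of $G$ determines two functions of the complexified stability parameter $\theta=\zeta+2\pi\ii B$. The first is the equivariant central charge of the associated line bundle. It is defined in a given phase and is a sum of hypergeometric series, one for each torus fixed point of the quotient. The second is the hemisphere partition function of Hori-Romo \cite{HR}, a $\kappa$-fold Mellin-Barnes integral which makes no reference to a phase. Aleshkin-Liu \cite[Theorem 5.6]{AL} proved that the integral equals the sum of the series in every phase of a Calabi-Yau model, and named this the Higgs-Coulomb correspondence. They move the contour one dimension at a time. This requires estimates for the integrals over all the intermediate cycles $(S^1)^k\times\bR^{\kappa-k}$, together with an induction on oriented cones which shows that the unwanted residues cancel.

Expansions of multiple Mellin-Barnes integrals by residues were studied earlier by Passare-Tsikh-Zhdanov \cite{PTZ}, and the rule for selecting the series is the conic hull method of \cite{ABFG}. Euler's integral for the gamma function converts the hemisphere partition function into an integral on the Landau-Ginzburg mirror. This was observed in \cite{HR} and developed as a Fourier transform in \cite{AFW,Ir25}. For compact weak Fano toric orbifolds, Iritani \cite{Ir09} identified the mirror integral with the central charge by means of differential equations. Aleshkin-Fang-Wang \cite{AFW} avoid differential equations in the Fano case by appealing to \cite{AL}.

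\smallskip

In this paper we evaluate the mirror integral directly. For real $\theta=\zeta$ it is an integral over the affine space $\{y\in\bR^N:\sum y_i\D_i=\zeta\}$. The part of this space where all $y_i\geq0$ is the moment polyhedron $P_\zeta$. By the Calabi-Yau condition, the part where all $y_i\geq-\log R$ is a \emph{translate} of $P_\zeta$. There the integrand can be expanded in exponentials, and the integral of an exponential over $P_\zeta$ is a sum over the vertices (Lemma \ref{lem:volume}). The result is the desired series with each $\Gamma(z)$ replaced by the incomplete gamma function $\gamma(z,R)$. A bound uniform in $R$ (Lemma \ref{lem:bound}) lets us send $R\to\infty$, which gives the correspondence (Theorem \ref{th:HC}). No contour is moved, and no term appears that has to be cancelled afterwards. Both lemmas are proved in full.

The ingredients are classical. The vertex formula is due to Duistermaat-Heckman \cite{DH} and Brion \cite{Br}, and we prove it by partial fractions in the manner of \cite{JK,BV}. The splitting of Euler's integral into a series and a tail is Prym's \cite{Pr}. The view of a central charge as a deformed symplectic volume originates in Givental's finite-dimensional models of loop spaces \cite{Gi}; see also \cite{CPZ,Ir25}. Volumes of polytopes are used to compute asymptotics of periods in \cite{AGIS}. Our contribution is the exact identity \eqref{eq:cutoff} at finite cutoff and the uniform bound which removes the cutoff.

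\smallskip

The proof of Theorem \ref{th:HC} occupies Sections \ref{sec:polyhedra}, \ref{sec:expansion} and \ref{sec:uniform}. We add two complements which it does not use. Section \ref{sec:wall} proves the wall-crossing theorem \cite[Theorem 5.21]{AL}. The method there is the one-variable Mellin-Barnes argument of \cite{BH,CIJ,AL}, and only the estimates are shortened. Section \ref{sec:Horn} recalls the explicit form of the domains of convergence.

\section{Geometry of abelian gauged linear sigma models}

\subsection{Charges and anticones}

Our notation mostly follows \cite{AL}. Let $\bL\cong\bZ^\kappa$ be the cocharacter lattice of $G$, and put $\fg_\bR=\bL\otimes\bR$ and $\fg=\bL\otimes\bC$. Lebesgue measures and determinants are normalized by $\bL$ and $\bL^\vee$. The charges $\D_1,\ldots,\D_N\in\bL^\vee$ are assumed to span $\fg_\bR^\vee$, but they need not generate $\bL^\vee$. Unless stated otherwise, we impose the Calabi-Yau condition $\sum_i\D_i=0$.

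For $I\subset\{1,\ldots,N\}$ let $\angle_I=\{\sum_{i\in I}a_i\D_i: a_i>0\}$. We call $I$ a \emph{basis} if $(\D_i)_{i\in I}$ is a basis of $\fg_\bR^\vee$. In that case $(\D_i^{*,I})_{i\in I}$ denotes the dual basis, and $d_I=|\det(\D_i)_{i\in I}|$.

A \emph{chamber} $C$ is the interior of a maximal cone of the secondary fan. For each basis $I$, the chamber is either contained in $\angle_I$ or disjoint from it. Its set of \emph{minimal anticones} is
\[
\cA_C^{\min}=\{\text{bases } I: C\subset\angle_I\}.
\]

Fix equivariant parameters $\alpha\in\bC^N$, and for $\sigma\in\fg$ put $z_i(\sigma)=\langle\D_i,\sigma\rangle+\alpha_i$. The Calabi-Yau condition says that
\begin{equation}\label{eq:CY}
\sum_{i=1}^N z_i(\sigma)=A\quad\text{for all }\sigma,\qquad\text{where }A:=\sum_{i=1}^N\alpha_i.
\end{equation}

\subsection{Moment polyhedra and their volumes}\label{sec:polyhedra}

The Calabi-Yau condition is not assumed in this subsection. Define
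\[
\mu:\bR^N\to\fg_\bR^\vee,\quad \mu(y)=\sum_i y_i\D_i,\qquad P_\zeta=\mu^{-1}(\zeta)\cap\bR_{\geq0}^N .
\]
We give the fibers of $\mu$ the translation invariant measure for which $\int_{\bR^N}=\int\dd\zeta\int_{\mu^{-1}(\zeta)}$. If $f\in L^1(\bR^N)$, then $\mu_*f(\zeta):=\int_{\mu^{-1}(\zeta)}f$ is defined for almost every $\zeta$ and is integrable. By Fubini's theorem its Fourier transform is
\begin{equation}\label{eq:Fourier}
\int_{\fg_\bR^\vee}\mu_*f(\zeta)\,e^{-\langle\zeta,\sigma\rangle}\,\dd\zeta=\int_{\bR^N}f(y)\,e^{-\sum_iy_i\langle\D_i,\sigma\rangle}\,\dd y,\qquad\sigma\in\ii\,\fg_\bR .
\end{equation}

\begin{lemma}[vertex formula]\label{lem:volume}
Let $a\in\bC^N$ with all $\Re a_i>0$. Put $\ell_i(\sigma)=\langle\D_i,\sigma\rangle+a_i$, and for a basis $I$ let $p_I\in\fg$ be the common zero of the $\ell_i$, $i\in I$. Then for almost every $\zeta$,
\begin{equation}\label{eq:volume}
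\Vol_a(\zeta):=\int_{P_\zeta}e^{-a\cdot y}=\sum_{\text{\rm bases }I:\ \zeta\in\angle_I}\frac{e^{\langle\zeta,p_I\rangle}}{d_I\prod_{j\notin I}\ell_j(p_I)},
\end{equation}
provided that none of the denominators in this sum is zero.
\end{lemma}

\begin{proof}
We use induction on $N$. If $N=\kappa$, then $\mu$ is an isomorphism with Jacobian $d_I$ and $-a\cdot y=\langle\mu(y),p_I\rangle$, so the formula holds.

Let $N>\kappa$. If $\zeta$ is not in the closure of $\angle_I$ for any basis $I$, then $P_\zeta$ is empty by Carath\'eodory's theorem and both sides vanish. The boundaries of these cones have measure zero. So there is nothing more to prove unless some basis $I$ has $\ell_j(p_I)\neq0$ for all $j\notin I$. In that case the affine functions $\ell_1,\ldots,\ell_N$ have no common zero. Hence there are constants $b_j\in\bC$ with
\[
\sum_j b_j\ell_j=1,\qquad\text{and therefore}\qquad\prod_i\frac1{\ell_i}=\sum_jb_j\prod_{i\neq j}\frac1{\ell_i}.
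\]
Since $\sum_j b_j\D_j=0$, the charges still span after we delete any $\D_j$ with $b_j\neq0$. For such $j$, let $\Vol_a^{(j)}$ be the volume function of the smaller configuration. By \eqref{eq:Fourier}, the Fourier transforms of $\Vol_a$ and $\Vol^{(j)}_a$ are $\prod_i\ell_i^{-1}$ and $\prod_{i\neq j}\ell_i^{-1}$. Thus $\Vol_a=\sum_{b_j\neq0}b_j\Vol_a^{(j)}$ almost everywhere. Applying the induction hypothesis to each $\Vol_a^{(j)}$, we obtain the right hand side of \eqref{eq:volume} with its $I$-th term multiplied by $\sum_{j\notin I}b_j\ell_j(p_I)$. This factor equals $1$.
\end{proof}

\section{The Higgs Branch}

\subsection{Chamber partition function}

For a basis $I$ and $m\in\bZ_{\geq0}^I$, put $|m|=\sum_i m_i$ and
\[
\sigma_{I,m}=-\sum_{i\in I}(m_i+\alpha_i)\D_i^{*,I}.
\]
This is the point at which $z_i=-m_i$ for all $i\in I$.

We say that $\alpha$ is \emph{generic} for a chamber $C$ if $z_j(\sigma_{I,m})\notin\bZ_{\leq0}$ for all $I\in\cA_C^{\min}$, all $m$ and all $j\notin I$. This is exactly the condition for the terms of the series below to be defined, and we assume it from now on. The nonzero numbers $z_j(\sigma_{I,m})+k$, $k\in\bZ_{\geq0}$, lie in the finitely many cosets $z_j(\sigma_{I,0})+d_I^{-1}\bZ$. So there is an $\varepsilon>0$ such that
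\begin{equation}\label{eq:gap}
|z_j(\sigma_{I,m})+k|\geq\varepsilon\qquad(I\in\cA_C^{\min},\ m\in\bZ^I_{\geq0},\ j\notin I,\ k\in\bZ_{\geq0}).
\end{equation}

\begin{definition}[chamber hemisphere partition function]\label{def:chamber}
For $I\in\cA_C^{\min}$ put
\[
c_{I,m}=\frac1{d_I}\prod_{i\in I}\frac{(-1)^{m_i}}{m_i!}\prod_{j\notin I}\Gamma\big(z_j(\sigma_{I,m})\big),\qquad T_{I,m}(\theta)=c_{I,m}\,e^{\langle\theta,\sigma_{I,m}\rangle}.
\]
For the line bundle $\bfL_\St$ of a character $\St\in\bL^\vee$, and for $\theta=\zeta+2\pi\ii B\in\fg^\vee$, define
\[
Z_{D^2}(\bfL_\St)_C=\sum_{I\in\cA_C^{\min}}\ \sum_{m\in\bZ_{\geq0}^I}T_{I,m}(\theta+2\pi\ii\,\St).
\]
Let $U_I\subset\fg_\bR^\vee$ be the domain of convergence of the $I$-th series, that is, the interior of $\{\zeta:\sum_m|T_{I,m}(\zeta)|<\infty\}$. Let $U_C=\bigcap_{I\in\cA_C^{\min}}U_I$.
\end{definition}

This is the series which the fixed point formula gives for the equivariant central charge of $\bfL_\St$ in \cite[Section 4]{AL}. The sum $\sum_mT_{I,m}(\theta)$ is an exponential times a power series in the variables $\exp(-\langle\theta,\D_i^{*,I}\rangle)$, $i\in I$. Consequently $U_I$ is convex, it is stable under adding elements of $\overline{\angle_I}$, and the sum is holomorphic on $U_I+\ii\,\fg_\bR^\vee$. Inequalities for $U_I$ are given in Proposition \ref{prop:Horn}.

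\subsection{Coefficients with a cutoff}

For $R>0$ and $z\notin\bZ_{\leq0}$, the incomplete gamma function is
\begin{equation}\label{eq:incomplete}
\gamma(z,R)=R^z\sum_{k\geq0}\frac{(-R)^k}{k!\,(z+k)}=\Gamma(z)-\int_R^\infty e^{-x}x^{z-1}\,\dd x .
\end{equation}
For $\Re z>0$ both expressions equal $\int_0^Re^{-x}x^{z-1}\dd x$, and in general they agree by analytic continuation. In particular $\gamma(z,R)\to\Gamma(z)=:\gamma(z,\infty)$ as $R\to\infty$. Put
\[
c_{I,m}(R)=\frac1{d_I}\prod_{i\in I}\frac{(-1)^{m_i}}{m_i!}\prod_{j\notin I}\gamma\big(z_j(\sigma_{I,m}),R\big),
\]
so that $c_{I,m}(R)\to c_{I,m}(\infty)=c_{I,m}$.

\begin{lemma}[uniform bound]\label{lem:bound}
There is a constant $L>0$ such that $|c_{I,m}(R)|\leq e^{L(1+|m|)}$ for all $I\in\cA_C^{\min}$, all $m\in\bZ_{\geq0}^I$ and all $1\leq R\leq\infty$.
\end{lemma}

The proof is in Section \ref{sec:uniform}.

\section{The Coulomb Branch}

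\subsection{Disk partition function}

\begin{definition}\label{def:disk}
Let $\delta\in\fg_\bR$ satisfy $\Re z_i(\delta)>0$ for all $i$. The disk (or hemisphere) partition function of $\bfL_\St$ is
\[
Z_{D^2}(\bfL_\St)=\frac1{(2\pi\ii)^\kappa}\int_{\delta+\ii\,\fg_\bR}\ \prod_{i=1}^N\Gamma\big(z_i(\sigma)\big)\,e^{\langle\theta+2\pi\ii\,\St,\sigma\rangle}\,\dd\sigma ,
\]
where $\dd\sigma=(\ii)^\kappa\dd\nu$ for $\sigma=\delta+\ii\,\nu$.
\end{definition}

In \cite{AL} both this integral and the series of Definition \ref{def:chamber} carry a factor $(-1)^\kappa$, which we omit. Let
\[
U_\St=\Big\{B\in\fg_\bR^\vee:\ |\langle B+\St,\nu\rangle|<\frac14\sum_i|\langle\D_i,\nu\rangle|\ \text{ for all }\nu\in\fg_\bR\setminus\{0\}\Big\}.
\]
This is a convex open neighbourhood of $-\St$. For fixed $x>0$ and any $\phi<\pi/2$ we have $\Gamma(x+\ii\,y)=O(e^{-\phi|y|})$. So for $B\in U_\St$ the integrand decays exponentially, locally uniformly in $\theta$, and $Z_{D^2}(\bfL_\St)$ is holomorphic on $\fg_\bR^\vee+2\pi\ii\,U_\St$.

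\subsection{Expansion in a chamber}\label{sec:expansion}

\begin{Theorem}[Higgs-Coulomb correspondence]\label{th:HC}
Let $C$ be a chamber, let $\alpha$ be generic for $C$, and let $\delta$ be as in Definition \ref{def:disk}. The set $U_C$ is open and convex, and it contains all sufficiently large multiples of any point of $C$. If $\zeta\in U_C$ and $B\in U_\St$, then
\[
Z_{D^2}(\bfL_\St)=Z_{D^2}(\bfL_\St)_C .
\]
\end{Theorem}

\begin{proof}
Translating $\theta$, we may assume $\St=0$. Translating $\sigma$ by $\delta$ replaces $\alpha_i$ by $z_i(\delta)$ and removes the same factor $e^{\langle\theta,\delta\rangle}$ from both sides. So we may also assume that $\delta=0$ and all $\Re\alpha_i>0$. Write $Z(\theta)$ and $Z_C(\theta)$ for the two sides.

With $L$ as in Lemma \ref{lem:bound}, consider the open set
\[
C_L=\{\zeta\in C:\ \langle\zeta,\D_i^{*,I}\rangle>L\ \text{ for all }I\in\cA_C^{\min},\ i\in I\}.
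\]
It contains all large multiples of any point of $C$. For $\zeta\in C_L$ and $I\in\cA_C^{\min}$, summing geometric series gives
\begin{equation}\label{eq:majorant}
\sum_m e^{L(1+|m|)}\,\big|e^{\langle\zeta,\sigma_{I,m}\rangle}\big|<\infty .
\end{equation}
Hence $C_L\subset U_C$, which proves the assertions about $U_C$. Both $Z$ and $Z_C$ are holomorphic on the convex domain $\{\zeta\in U_C,\ B\in U_\St\}$, and $C_L$ is a nonempty open set of real points of this domain. By continuity and the identity theorem, it suffices to prove $Z(\zeta)=Z_C(\zeta)$ for almost every $\zeta\in C_L$.

\medskip
\noindent\textbf{The real integral.}
Let $f(y)=\exp(-\alpha\cdot y-\sum_ie^{-y_i})$, an integrable function on $\bR^N$. By \eqref{eq:Fourier} and Euler's formula $\Gamma(z)=\int_\bR\exp(-zy-e^{-y})\,\dd y$, the Fourier transform of $\mu_*f$ is the integrable function $\prod_i\Gamma(z_i(\sigma))$. Fourier inversion gives, for almost every $\zeta$, the absolutely convergent representation
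\begin{equation}\label{eq:mirror}
Z(\zeta)=\int_{\mu^{-1}(\zeta)}f .
\end{equation}
After discarding countably many null sets, we fix $\zeta\in C_L$ such that \eqref{eq:mirror} holds and Lemma \ref{lem:volume} applies to $a=\alpha+k$ for every $k\in\bZ_{\geq0}^N$. For such $a$, writing $m=(k_i)_{i\in I}$, we have
\[
p_I=\sigma_{I,m},\qquad \ell_j(p_I)=z_j(\sigma_{I,m})+k_j .
\]
So the denominators in \eqref{eq:volume} are nonzero by \eqref{eq:gap}.

\medskip
\noindent\textbf{The cutoff.}
For $1\leq R<\infty$, let $Z_R(\zeta)$ be the integral of $f$ over the part of $\mu^{-1}(\zeta)$ where all $y_i\geq-\log R$. Since $\mu(1,\ldots,1)=0$, this part is $P_\zeta-(\log R)(1,\ldots,1)$. Therefore
\[
Z_R(\zeta)=R^A\int_{P_\zeta}e^{-\alpha\cdot y}\exp\Big(-R\sum_ie^{-y_i}\Big)=R^A\sum_{k\in\bZ_{\geq0}^N}\ \prod_{i=1}^N\frac{(-R)^{k_i}}{k_i!}\ \Vol_{\alpha+k}(\zeta).
\]
Termwise integration is allowed because on $P_\zeta$ the absolute values of the terms add up to at most $e^{NR}|e^{-\alpha\cdot y}|$. Substituting \eqref{eq:volume}, we get
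\[
Z_R(\zeta)=R^A\sum_{I\in\cA_C^{\min}}\ \sum_{m\in\bZ_{\geq0}^I}\frac{e^{\langle\zeta,\sigma_{I,m}\rangle}}{d_I}\prod_{i\in I}\frac{(-R)^{m_i}}{m_i!}\prod_{j\notin I}\ \sum_{k_j\geq0}\frac{(-R)^{k_j}}{k_j!\,\big(z_j(\sigma_{I,m})+k_j\big)} .
\]
The multiple sum converges absolutely, by \eqref{eq:gap} and because $|e^{\langle\zeta,\sigma_{I,m}\rangle}|\leq1$. By \eqref{eq:CY} we may write $R^A=\prod_{i\in I}R^{-m_i}\prod_{j\notin I}R^{z_j(\sigma_{I,m})}$. Comparing with \eqref{eq:incomplete}, we obtain
\begin{equation}\label{eq:cutoff}
Z_R(\zeta)=\sum_{I\in\cA_C^{\min}}\ \sum_{m\in\bZ_{\geq0}^I}c_{I,m}(R)\,e^{\langle\zeta,\sigma_{I,m}\rangle}.
\end{equation}

\medskip
\noindent\textbf{The limit.}
Let $R\to\infty$ in \eqref{eq:cutoff} and use dominated convergence on each side. The left hand side tends to $Z(\zeta)$ by \eqref{eq:mirror}. The right hand side tends to $Z_C(\zeta)$ by Lemma \ref{lem:bound} and \eqref{eq:majorant}.
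\end{proof}

\subsection{Wall-crossing}\label{sec:wall}

Theorem \ref{th:HC} shows that the chamber partition functions are analytic continuations of one another when $B\in U_\St$. To cross a single wall one needs only a weaker condition on $B$. Since $\St$ enters only through $\theta+2\pi\ii\,\St$, we take $\St=0$ in this subsection. For general $\St$, replace $B$ by $B+\St$.

Let $C_\pm$ be chambers whose closures share a facet $C_0\subset h^\perp$, where $h\in\bL$ is primitive and positive on $C_+$. Let $\alpha$ be generic for both chambers. Put $h_i=\langle\D_i,h\rangle$, and choose $\eta\in\bL^\vee$ with $\langle\eta,h\rangle=1$. Choose $\zeta_0$ in the relative interior of $C_0$ so that any subspace which is spanned by charges and contains $\zeta_0$ contains $h^\perp$. Define
\[
\cA^{\noness}=\{\text{bases }I:\zeta_0\in\angle_I\},\qquad\cA^0=\{J:|J|=\kappa-1,\ \zeta_0\in\angle_J\}.
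\]
A basis $I$ belongs to $\cA^{\min}_{C_\pm}$ if and only if $\zeta_0\pm\tau\eta\in\angle_I$ for small $\tau>0$. The coordinates of $\zeta_0$ in such a basis are nonnegative, and at most one of them vanishes. It follows that
\begin{equation}\label{eq:anticones}
\cA^{\min}_{C_\pm}=\cA^{\noness}\sqcup\{J\cup\{i\}:J\in\cA^0,\ \pm h_i>0\}.
\end{equation}

For $J\in\cA^0$, the $\D_j$ with $j\in J$ form a basis of $h^\perp$, and together with $\eta$ they form a basis of $\fg^\vee_\bR$. Let $d_J$ be the absolute value of its determinant. The dual basis consists of vectors $e_j^J$, $j\in J$, and $h$. For $m\in\bZ_{\geq0}^J$ and $s\in\bC$ put
\[
\sigma_m(s)=sh-\sum_{j\in J}(m_j+\alpha_j)e_j^J,\qquad
F_{J,m}(s)=\frac{e^{\langle\theta,\sigma_m(s)\rangle}}{d_J}\prod_{j\in J}\frac{(-1)^{m_j}}{m_j!}\prod_{i\notin J}\Gamma\big(z_i(\sigma_m(s))\big).
\]
The poles of $F_{J,m}$ are indexed by the pairs $(i,k)$ with $h_i\neq0$ and $k\in\bZ_{\geq0}$, through the equation $z_i(\sigma_m(s))=-k$. They are simple by genericity. As $d_{J\cup\{i\}}=d_J|h_i|$, the residue at $(i,k)$ is $\operatorname{sign}(h_i)\,T_{J\cup\{i\},(m,k)}(\theta)$.

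\begin{definition}[wall hemisphere partition function]
Assume the \emph{grade restriction rule} $|\langle B,h\rangle|<\frac14\sum_i|h_i|$, so that $F_{J,m}$ decays exponentially in vertical strips. For a line $\Re s=s_0$ which avoids the poles, put
\begin{equation}\label{eq:W}
W_{J,m}=\frac1{2\pi\ii}\int_{s_0+\ii\,\bR}F_{J,m}(s)\,\dd s+\sum_{\substack{(i,k):\ h_i\neq0,\\ 0\leq k<-\Re z_i(\sigma_m(s_0))}}T_{J\cup\{i\},(m,k)}(\theta).
\end{equation}
The finite sum runs over the poles with $h_i>0$ to the right of the line and the poles with $h_i<0$ to its left. By the residue theorem, $W_{J,m}$ does not depend on $s_0$. Define
\[
Z_{D^2}(\bfL_0)_{C_0}=\sum_{J\in\cA^0}\sum_{m}W_{J,m}+\sum_{I\in\cA^{\noness}}\sum_mT_{I,m}(\theta).
\]
\end{definition}

This is \cite[Definition 5.18]{AL} with our normalizations and orientations.

\begin{Theorem}[wall-crossing]
Let $0<\phi<\pi/2$. There is a convex open set $U_{C_0}\subset\fg_\bR^\vee$, meeting both $U_{C_+}$ and $U_{C_-}$, such that $Z_{D^2}(\bfL_0)_{C_0}$ converges to a holomorphic function on the domain
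\[
\zeta\in U_{C_0},\qquad|\langle B,h\rangle|<\frac\phi{2\pi}\sum_i|h_i| .
\]
It equals $Z_{D^2}(\bfL_0)_{C_\pm}$ on the part of this domain where $\zeta\in U_{C_\pm}$.
\end{Theorem}

Every $B$ which obeys the grade restriction rule is covered by a suitable $\phi$.

\begin{proof}
Fix $J\in\cA^0$. As $m$ varies and $\Re s$ runs through $s_0+\bZ$, each $\Re z_i(\sigma_m(s))$ stays in one coset of $d_J^{-1}\bZ$. Choose $s_0$ so that this coset misses $\bZ$ whenever $h_i\neq0$. The remaining $z_i$ with $i\notin J$ do not depend on $s$ and satisfy \eqref{eq:gap}. So on the line $\Re s=s_0+l$, $l\in\bZ$, we may apply Lemma \ref{lem:rotated} to all gamma factors of $F_{J,m}$, with $\rho=1+|m|+|l|$. We also have $1/m_j!\leq e^\rho\rho^{-m_j}$. By \eqref{eq:CY} the powers of $\rho$ multiply to $\rho^{\Re A}$, and hence
\begin{equation}\label{eq:line}
\int_{\Re s=s_0+l}|F_{J,m}(s)|\,|\dd s|\leq\mathrm{const}\cdot\exp\Big(L'(|m|+|l|)+l\langle\zeta,h\rangle-\sum_{j\in J}m_j\langle\zeta,e_j^J\rangle\Big).
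\end{equation}
Here $L'$ is independent of $\theta$, $m$ and $l$. The constant in front is independent of $m$ and $l$, and is locally bounded in $\theta$ when $2\pi|\langle B,h\rangle|<\phi\sum_i|h_i|$.

The finite sum in \eqref{eq:W} has $O(1+|m|)$ terms. They come from poles with $k$ and $|\Re s|$ of size $O(1+|m|)$ and with $\Im s$ bounded. We estimate them by Lemma \ref{lem:bound}, and the integral by \eqref{eq:line} with $l=0$. After enlarging $L'$, this gives for every $J$
\[
|W_{J,m}|\leq\mathrm{const}\cdot\exp\Big(L'\big(1+|\langle\zeta,h\rangle|\big)|m|-\sum_{j\in J}m_j\langle\zeta,e_j^J\rangle\Big).
\]
Thus the wall partition function converges locally uniformly for $\zeta$ in the convex open set
\[
U_{C_0}=\Big\{\zeta\in\bigcap_{I\in\cA^{\noness}}U_I:\ \langle\zeta,e_j^J\rangle>L'\big(1+|\langle\zeta,h\rangle|\big)\text{ for all }J\in\cA^0,\ j\in J\Big\}.
\]

By \eqref{eq:majorant} there are points $\zeta_\pm\in U_{C_\pm}$ with $\pm\langle\zeta_\pm,h\rangle>L'$. Since $\zeta_0\in\overline{C_\pm}$, $\langle\zeta_0,h\rangle=0$ and $\langle\zeta_0,e_j^J\rangle>0$, the point $\zeta_\pm+\tau\zeta_0$ lies in $U_{C_0}\cap U_{C_\pm}$ for large $\tau$. For $\zeta$ near this point, replace $s_0$ by $s_0+l$ in \eqref{eq:W} and let $l\to\mp\infty$. The integral tends to zero by \eqref{eq:line}, so
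\[
W_{J,m}=\sum_{i:\,\pm h_i>0}\ \sum_{k\geq0}T_{J\cup\{i\},(m,k)}(\theta).
\]
By \eqref{eq:anticones}, the wall and chamber partition functions agree there. The identity theorem extends the equality to all $\zeta$ in the convex set $U_{C_0}\cap U_{C_\pm}$.
\end{proof}

\appendix
\section{Estimates and domains of convergence}

\subsection{The uniform bound}\label{sec:uniform}

For $0<r\leq R\leq\infty$ with $r$ finite, \eqref{eq:incomplete} gives $\gamma(z,R)=\gamma(z,r)+\int_r^Re^{-x}x^{z-1}\dd x$. Equivalently,
\begin{equation}\label{eq:split}
\gamma(z,R)=r^z\left(\sum_{k\geq0}\frac{(-r)^k}{k!\,(z+k)}+\int_1^{R/r}e^{-ru}u^{z-1}\,\dd u\right).
\end{equation}

\begin{proof}[\bf Proof of Lemma \ref{lem:bound}]
Put $\rho=1+|m|$ and $r=\min(R,\rho)$, and abbreviate $z_i=z_i(\sigma_{I,m})$. There is a constant $c>0$, independent of $I$ and $m$, such that $\Re z_i\leq c\rho$ for all $i$.

For $j\notin I$, apply \eqref{eq:split} to $z=z_j$. By \eqref{eq:gap}, the sum has absolute value at most $e^\rho/\varepsilon$. The integral vanishes unless $r=\rho$, and in that case its absolute value is at most
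\[
\int_1^\infty(u^ce^{-u})^\rho\,\dd u\leq M^\rho\int_1^\infty e^{-\rho u/2}\,\dd u\leq2M^\rho,\qquad M:=\sup_{u\geq1}u^ce^{-u/2}.
\]
So $|\gamma(z_j,R)|\leq K^\rho r^{\Re z_j}$ for a constant $K\geq e$. For $i\in I$ we have the same bound, since $1/m_i!\leq e^rr^{-m_i}\leq K^\rho r^{\Re z_i}$. Multiplying these $N$ inequalities, and using \eqref{eq:CY} and $1\leq r\leq e^\rho$, we get
\[
|c_{I,m}(R)|\leq K^{N\rho}\,r^{\Re A}\leq\big(K^Ne^{|A|}\big)^\rho.\qedhere
\]
\end{proof}

\subsection{The bound on vertical lines}

The following variant is used only in Section \ref{sec:wall}.

\begin{lemma}\label{lem:rotated}
Given $c,\varepsilon>0$ and $0<\phi<\pi/2$, there is a constant $K$ such that
\[
|\Gamma(z)|\leq K^\rho\rho^{\Re z}e^{-\phi|\Im z|}
\]
whenever $\rho\geq1$, $\Re z\leq c\rho$ and $\operatorname{dist}(z,\bZ_{\leq0})\geq\varepsilon$.
\end{lemma}

\begin{proof}
For $R=\infty$ the integral in \eqref{eq:split} is over $[1,\infty)$, and the identity extends analytically to $\Re r>0$. Take $r=\rho e^{\pm\ii\,\phi}$, with the sign of $\Im z$. Then $|r^z|=\rho^{\Re z}e^{-\phi|\Im z|}$. The bracket is bounded as in the previous proof, with $e^{-u\cos\phi}$ in place of $e^{-u}$.
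\end{proof}

\subsection{The domains $U_I$}\label{sec:Horn}

In \cite[Proposition A.3]{AL} the domain of convergence $U_I$ is also described by inequalities of Horn type \cite{Ho}. We derive these here, so that Theorem \ref{th:HC} can be read with either description. For $\nu\in\fg_\bR$ put $\nu_i=\langle\D_i,\nu\rangle$ and $H(\nu)=\sum_{i=1}^N\nu_i\log|\nu_i|$, where $0\log0=0$. The function $H$ is continuous, and it is homogeneous of degree one because $\sum_i\nu_i=0$. Let $\angle_I^*=\{\nu:\nu_i\geq0\text{ for all }i\in I\}$.

\begin{Proposition}\label{prop:Horn}
$U_I=\{\zeta:\ \langle\zeta,\nu\rangle+H(\nu)>0\text{ for all }\nu\in\angle_I^*\setminus\{0\}\}$.
\end{Proposition}

\begin{proof}
Fix $b\in\bC$. For real $x$ with $\operatorname{dist}(b-x,\bZ_{\leq0})\geq\varepsilon$, Stirling's formula and the reflection formula give
\[
\log|\Gamma(b-x)|=x-x\log|x|+O\big(\log(2+|x|)\big).
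\]
The same expression describes $\log(1/x!)$ for $x\in\bZ_{\geq0}$. With $\nu=\sum_{i\in I}m_i\D_i^{*,I}$ we have $\sigma_{I,m}=\sigma_{I,0}-\nu$, and therefore
\[
\log|T_{I,m}(\zeta)|=-\langle\zeta,\nu\rangle-H(\nu)+O\big(\log(2+|m|)\big).
\]
By homogeneity and compactness, the strict inequalities define an open set on which the terms decay exponentially. This set is thus contained in $U_I$. Conversely, convergence at $\zeta$ forces $\langle\zeta,\nu\rangle+H(\nu)\geq0$ on the rational rays of $\angle_I^*$, hence on all of $\angle_I^*$. For $\zeta\in U_I$ we apply this to $\zeta-\tau\sum_{i\in I}\D_i$ with small $\tau>0$, and obtain the strict inequalities.
\end{proof}

\begin{remark}
We have $H(\nu)=\sum_{i\in I}\nu_i\log\Psi_i(\nu)$ for the Horn vector $\Psi_i(\nu)=\nu_i\prod_{j\notin I}|\nu_j|^{\langle\D_j,\D_i^{*,I}\rangle}$. (These exponents are printed with the opposite sign in \cite{AL}.) The statement of \cite[Theorem 5.6]{AL} also displays an inclusion $U_C\subset C$, which need not hold literally. For the quintic weights and $C=\bR_{<0}$, Proposition \ref{prop:Horn} gives $U_C=(-\infty,5\log5)$. This does not affect the correspondence: Theorem \ref{th:HC} holds on all of $U_C$, and it shows that $U_C\cap C$ is nonempty.
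\end{remark}

\end{document}
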